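\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Sign}{\mathsf{Sign}^+}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\ff}{\mathsf{f}}
\newcommand{\dprec}{\mathrel{\dot\prec}}
\newcommand{\dsucc}{\mathrel{\dot\succ}}
\newcommand{\bl}{\boldsymbol\lambda}

\begin{document}

\title[Column splitting for the Yang-Baxter field]
{Column splitting for the spin Hall-Littlewood Yang-Baxter field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bufetov and Petrov that
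the Yang-Baxter field, read along a down-right path, is a spin Hall-Littlewood
process. We split the weight of one column of the vertex model into two
nonnegative parts. One part carries a parity from left to right, and the other
forgets the past. The growth rule of the field is the random choice between
these parts, and the theorem follows by summing over one column at a time. The
proof uses no backward transition probabilities. The Yang-Baxter equation, the
skew Cauchy identity and the symmetry of the functions come out as consequences.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Many exact results on growth models in the Kardar-Parisi-Zhang class rest on one
mechanism: the height function is realized as an observable of random Young
diagrams whose law is a product of skew symmetric functions. Schur processes
\cite{OR03} and Macdonald processes \cite{BC14} are the standard laws of this
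kind. The stochastic six vertex model fits the picture through Hall-Littlewood
processes \cite{BBW16}, \cite{BM18}.

Bufetov and Petrov \cite{BP19} extended the mechanism to the spin
Hall-Littlewood functions of Borodin \cite{Bor17}. They grow an array of random
signatures in the quadrant by an explicit local rule and call it the
\emph{Yang-Baxter field}. Their main theorem \cite[Theorem 6.3]{BP19} says that
along any down-right path this array is a spin Hall-Littlewood process. We
reprove that theorem from the definitions, for the same rule and for all
parameters allowed there. The paper contains:
\begin{itemize}
\item a splitting of the weight of a column, which also accounts for the whole
table of transition probabilities (Proposition \ref{prop:split});
\item the derivation of the theorem from this splitting
(Proposition \ref{prop:corner} and Theorem \ref{thm:main});
\item the resulting description of the height function of the dynamic
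stochastic six vertex model (Corollary \ref{cor:DS6V}).
\end{itemize}

\subsection{Fields built by bijectivisation}

The proof in \cite{BP19} has four stages. First, the Yang-Baxter equation is
written as sixteen identities between rational functions, to be checked one by
one. Second, each identity is refined into forward and backward transition
probabilities tied by a reversibility condition; this is called
bijectivisation. Third, the local conditions are multiplied into a
reversibility relation for signatures. Fourth, an induction deforms the path one
box at a time. The symmetry of the functions is imported from \cite{Bor17}.

Later work keeps this scheme. Bufetov, Mucciconi and Petrov \cite{BMP21} put it
in an abstract form and applied it to stable spin Hall-Littlewood and spin
$q$-Whittaker functions. Chen and Ding \cite{CD21} built a half-space version.
Petrov's survey \cite{Pet26} explains how the scheme produces the classical and
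randomized Robinson-Schensted-Knuth correspondences. In all of these the
starting point is a Yang-Baxter equation whose two sides are then coupled. We do
not know of a proof of the theorem that starts elsewhere.

\subsection{Splitting of a column}

We replace the first three stages. Before and after one step of growth, the
weights of a column form $4\times4$ matrices $L$ and $M$. With $R$ the
stochastic six vertex matrix, we write
\[
L=S+XR,\qquad M=T+RX .
\]
The parts $S$ and $T$ are matched term by term, by either copying or
complementing a bit. The remaining parts are matched by associativity,
$R(XR)=(RX)R$. The growth rule of \cite{BP19} turns out to be exactly the choice
of a summand in $L=S+XR$ with probability proportional to its weight. The
algebra behind this consists of the two scalar identities \eqref{eq:scalar} and
a few immediate consequences of $v(1-\rho)=u(1-t\rho)$, where
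$\rho=(v-u)/(v-tu)$.

To our knowledge, the splitting and the resulting description of the rule are
new. The other ingredients are borrowed. The field and the final induction are
those of \cite{BP19}; such inductions go back to growth diagrams \cite{Fom95},
see also \cite{BM18}. Moving $R$ through a row of columns is Baxter's train
argument \cite{Bax82}. The relation $RL=MR$, which we get as a by-product, is the
Yang-Baxter equation \cite[Proposition 2.5]{Bor17}. Distinguishing forced from
free columns is familiar from the Bender-Knuth involution \cite{BK72}.
Separating a memoryless part from a transition kernel is a classical device in
the theory of Markov chains \cite{Num78}.

\subsection{Outline}

Sections \ref{sec:functions} and \ref{sec:transitions} restate the definitions
of \cite{BP19} in terms of column lengths. Section \ref{sec:split} contains the
splitting and its consequences. The theorem is proved in Section
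\ref{sec:field}, and Section \ref{sec:DS6V} treats the projection to the zeroth
column. Numbered items of \cite{BP19} refer to its arXiv version.

\section{Spin Hall-Littlewood symmetric functions}
\label{sec:functions}

This section fixes notation. Throughout, $0\le t<1$, $-1<s\le0$, and $0^0=1$.

\subsection{Signatures}

Let $\Sign_N$ be the set of integer sequences
$\lambda=(\lambda_1\ge\dots\ge\lambda_N\ge0)$. For $r\ge0$ put
\[
\lambda'_r=\#\{i\colon\lambda_i\ge r\},\qquad
m_r(\lambda)=\lambda'_r-\lambda'_{r+1}.
\]
An eventually vanishing integer sequence $(\lambda'_r)_{r\ge0}$ comes from a
signature, of length $\lambda'_0$, if and only if no $m_r(\lambda)$ is negative.
Two signatures $\kappa,\mu$ \emph{interlace} if $\mu'_r-\kappa'_r\in\{0,1\}$ for
all $r\ge0$. We then write $\kappa\prec\mu$ if $\mu$ is longer than $\kappa$, and
$\kappa\dprec\mu$ if the lengths agree.

\subsection{Vertex weights and the functions $F$, $G^c$}

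A vertex with $i$ arrows on its left, $j$ on its right and $n\ge0$ on top has
weight $w_u(i,j;n)$, where
\begin{equation}\label{eq:w}
\begin{aligned}
w_u(0,0;n)&=1-sut^n, &\qquad w_u(0,1;n)&=u(1-s^2t^n),\\
w_u(1,0;n)&=1-t^n, & w_u(1,1;n)&=u-st^n .
\end{aligned}
\end{equation}
For $n<0$ the weight is zero. These are the weights of \cite{Bor17},
\cite{BP19} multiplied by $1-su$, and they are nonnegative for $u\ge0$. For
$\kappa\prec\mu$ and $\kappa\dprec\lambda$ set
\begin{equation}\label{eq:FG}
\begin{aligned}
F_{\mu/\kappa}(u)&=\prod_{r\ge0}
\frac{w_u\bigl(\mu'_r-\kappa'_r,\ \mu'_{r+1}-\kappa'_{r+1};\ m_r(\mu)\bigr)}{1-su},\\
G^c_{\lambda/\kappa}(v^{-1})&=\prod_{r\ge0}
\frac{w_v\bigl(1-\lambda'_r+\kappa'_r,\ 1-\lambda'_{r+1}+\kappa'_{r+1};\ m_r(\kappa)\bigr)}{v-s}.
\end{aligned}
\end{equation}
For other pairs of signatures the functions are zero. All but finitely many
factors equal $1$. Each product is the weight of one row of vertices, with the
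larger signature on top for $F$ and at the bottom for $G^c$. In several
variables,
\begin{equation}\label{eq:branch}
F_{\mu/\kappa}(u_1,\dots,u_k)=\sum_\eta F_{\mu/\eta}(u_1)F_{\eta/\kappa}(u_2,\dots,u_k),
\end{equation}
and likewise for $G^c$. With no variables, both functions are the indicator that
the two signatures coincide.

\section{Transition probabilities on signatures}
\label{sec:transitions}

Here we describe one step of growth. Fix $0\le u<v$ and put
\[
\rho=\frac{v-u}{v-tu},\qquad\text{so that}\qquad
1-\rho=\frac{(1-t)u}{v-tu},\qquad 1-t\rho=\frac{(1-t)v}{v-tu}.
\]
For $m\ge0$ abbreviate
\[
A_m=(v-st^m)(1-sut^m),\quad D_m=(u-st^m)(1-svt^m),\quad
\gamma_m=(1-t^m)(1-s^2t^{m-1}).
\]
A product containing the factor $1-t^m$ is read as zero when $m=0$.

\subsection{Words}

Fix $\lambda\in\Sign_N$ and $\mu\in\Sign_{N+1}$. An \emph{input} is a signature
$\kappa$ with $\lambda\dsucc\kappa\prec\mu$. An \emph{output} is a signature
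$\nu$ with $\lambda\prec\nu\dsucc\mu$. They exist exactly when
$|\lambda'_r-\mu'_r|\le1$ for all $r$, which we assume. If
$\lambda'_r\ne\mu'_r$, interlacing forces $\kappa'_r=\min(\lambda'_r,\mu'_r)$ and
$\nu'_r=\max(\lambda'_r,\mu'_r)$. We therefore encode $\kappa$ and $\nu$ by
sequences $(a_r)_{r\ge0}$ and $(b_r)_{r\ge0}$ in the alphabet $\{\ee,0,1,\ff\}$:
\[
(a_r,b_r)=
\begin{cases}
(\ee,\ee),&\lambda'_r>\mu'_r,\\
(\lambda'_r-\kappa'_r,\ \nu'_r-\lambda'_r),&\lambda'_r=\mu'_r,\\
(\ff,\ff),&\lambda'_r<\mu'_r .
\end{cases}
\]
In particular $a_0=b_0=\ff$. The letters $0,1$ are called \emph{bits}. There are
three \emph{types} of letters: $\ee$, bit, and $\ff$. A \emph{word} is any
sequence of letters whose types are those prescribed by $\lambda$ and $\mu$.

\subsection{Column weights}

The \emph{weight} of an input is $G^c_{\lambda/\kappa}(v^{-1})F_{\mu/\kappa}(u)$.
It is the weight of two stacked rows, with parameter $v$ in the lower one. At
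position $r$ the lower and upper rows carry
$(1-\lambda'_r+\kappa'_r,\ \mu'_r-\kappa'_r)$ arrows. This pair is
\[
(0,0),\ (1,0),\ (0,1),\ (1,1)\qquad\text{for}\qquad a_r=\ee,\ 0,\ 1,\ \ff .
\]
For letters $a,\hat a$ with pairs $(i,j)$, $(\hat\imath,\hat\jmath)$, define
\begin{equation}\label{eq:L}
L_m(a,\hat a)=w_v(i,\hat\imath;\,m-j+\hat\jmath)\;w_u(j,\hat\jmath;\,m).
\end{equation}
In $F_{\nu/\lambda}(u)G^c_{\nu/\mu}(v^{-1})$ the lower row has parameter $u$, and
the pair $(\nu'_r-\lambda'_r,\ 1-\nu'_r+\mu'_r)$ equals $(0,0)$, $(0,1)$, $(1,0)$,
$(1,1)$ for $b_r=\ee,0,1,\ff$. So let $M_m$ be the matrix obtained from $L_m$ by
the \emph{swap}
\[
u\leftrightarrow v,\qquad\text{letter }0\leftrightarrow\text{letter }1 .
\]
With $m_r=m_r(\mu)$, formulas \eqref{eq:FG} become
\begin{equation}\label{eq:products}
G^c_{\lambda/\kappa}(v^{-1})F_{\mu/\kappa}(u)=\prod_{r\ge0}\frac{L_{m_r}(a_r,a_{r+1})}{A_0},
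\qquad
F_{\nu/\lambda}(u)G^c_{\nu/\mu}(v^{-1})=\prod_{r\ge0}\frac{M_{m_r}(b_r,b_{r+1})}{A_0}.
\end{equation}
If a word ends in zeros but does not encode a signature, then some multiplicity
in the middle is negative, and the corresponding product vanishes.

\subsection{Definition of the transition probabilities}

\begin{definition}\label{def:U}
Given an input $\kappa$, sample a word $(b_r)$ from left to right, starting from
$b_0=\ff$. Given $b_r=b$, $a_r=a$, $a_{r+1}=\hat a$ and $m_r=m$, the next letter
is $\hat b$ with probability $P_m(\hat b\mid b,a,\hat a)$, defined as follows. If
$\hat a\in\{\ee,\ff\}$, then $\hat b=\hat a$. Otherwise $\hat b$ is a bit, and it
equals $1$ with probability
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cc}
(b,a)&\hat a=0&\hat a=1\\ \hline
\rule[-13pt]{0pt}{33pt}(\ee,\ee)&(1-\rho)\dfrac{1-svt^m}{1-sut^m}&t\rho\,\dfrac{1-svt^m}{1-svt^{m+1}}\\
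(1,0)&D_m/A_m&0\\
(0,0)&0&t\gamma_m/\gamma_{m+1}\\
(0,1)&1&0\\
(1,1)&0&1\\
\rule{0pt}{20pt}(\ff,\ff)&(1-t\rho)\dfrac{u-st^{m-1}}{v-st^{m-1}}&t\rho\,\dfrac{u-st^{m-1}}{u-st^m}
\end{array}
\end{equation}
Let $\mathsf U_{v,u}(\kappa\to\nu\mid\lambda,\mu)$ be the probability that the
sampled word encodes $\nu$.
\end{definition}

Proposition \ref{prop:corner} will show that this is a probability distribution
on outputs. When $u=0$, some inputs have weight zero and the table may contain
$0/0$. For such inputs $\mathsf U_{v,u}$ may be any distribution on outputs. The
choice affects nothing below.

\begin{remark}
This is the kernel $\mathsf U^{\mathrm{fwd}}_{v,u}$ of
\cite[Definition 5.3]{BP19}. At position $r$, the cross vertex of that paper has
the arrows of $b_r$ on its left and those of $a_r$ on its right. Table
\eqref{eq:table} consists of the second and fifth columns of
\cite[Figure 4]{BP19}, with the rows in the same order and with $u,v$ exchanged
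as in \cite[Remark 5.1]{BP19}. The number $g=m_r(\kappa)$ used there equals
$m+\hat a$ in the first row, $m-a+\hat a$ in the next four, and $m-1+\hat a$ in
the last. The other columns of that figure hold the complementary probabilities
and the forced moves.
\end{remark}

\section{Splitting of a column}
\label{sec:split}

This section contains all the computations in the paper.

\subsection{The splitting}

Order the letters as $\ee,0,1,\ff$. For a $4\times4$ matrix $Y$, let $Y^\circ$ be
its central $2\times2$ block, indexed by bits. Put
\[
R=\begin{pmatrix}1&0&0&0\\0&\rho&1-\rho&0\\0&1-t\rho&t\rho&0\\0&0&0&1\end{pmatrix}.
\]
Let $\chi=\chi(a,b,\hat a,\hat b)$ be $1$ if the four letters are bits with even
sum, and $0$ otherwise.

\begin{proposition}\label{prop:split}
Fix $m\ge0$ and omit it from $L_m,M_m,P_m$. There are nonnegative $4\times4$
matrices $S,T,X$, with $S$ and $T$ vanishing outside the central block, such that:
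\begin{enumerate}
\item[(a)] $L=S+XR$ and $M=T+RX$.
\item[(b)] $R(b,a)S(a,\hat a)=T(b,\hat b)R(\hat b,\hat a)$ whenever $\chi=1$.
\item[(c)] If $a$ and $b$ have the same type, then
\begin{equation}\label{eq:Q}
L(a,\hat a)\,P(\hat b\mid b,a,\hat a)=\chi\,S(a,\hat a)+X(a,\hat b)R(\hat b,\hat a),
\end{equation}
where the left side is read as zero if $L(a,\hat a)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Since $R$ is block diagonal, the center and the border of the matrices can
be treated separately. By \eqref{eq:L},
\[
L^\circ=\begin{pmatrix}A_m&u\gamma_{m+1}\\ v\gamma_m&D_m\end{pmatrix},\qquad
M^\circ=\begin{pmatrix}A_m&u\gamma_m\\ v\gamma_{m+1}&D_m\end{pmatrix}.
\]
With $\theta=1-s^2t^{2m}$ we have
\begin{equation}\label{eq:scalar}
A_m-D_m=(v-u)\theta,\qquad \gamma_{m+1}-t\gamma_m=(1-t)\theta .
\end{equation}
Hence (a) holds in the center with
\[
S^\circ=\begin{pmatrix}D_m&tu\gamma_m\\ v\gamma_m&D_m\end{pmatrix},\quad
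T^\circ=\begin{pmatrix}D_m&u\gamma_m\\ tv\gamma_m&D_m\end{pmatrix},\quad
X^\circ=\begin{pmatrix}(v-tu)\theta&0\\0&0\end{pmatrix}.
\]

On the border, let $X$ agree with $M$ in rows $\ee,\ff$ and with $L$ in columns
$\ee,\ff$. This is consistent, because the four corner entries of $L$ are
symmetric in $u,v$ and so coincide with those of $M$. It remains to see that
$L=MR$ in rows $\ee,\ff$ and that $M=RL$ in columns $\ee,\ff$. Away from the
corners, \eqref{eq:L} gives
\begin{equation}\label{eq:border}
\begin{aligned}
L(\ee,\cdot)&=(1-s^2t^m)\bigl[(v,u)-suvt^m(1,t)\bigr],\\
L(\ff,\cdot)&=(1-t^m)\bigl[(v,u)-st^{m-1}(1,t)\bigr],\\
L(\cdot,\ee)&=(1-t^m)\bigl[(1,1)-st^{m-1}(tu,v)\bigr]^{\top},\\
L(\cdot,\ff)&=(1-s^2t^m)\bigl[uv\,(1,1)-st^m(tu,v)\bigr]^{\top}.
\end{aligned}
\end{equation}
The swap fixes the scalar coefficients and the vectors $(v,u)$, $(1,1)$. It sends
$(1,t)$ to $(t,1)$ and $(tu,v)$ to $(u,tv)$. So we need only
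\[
(v,u)R^\circ=(v,u),\quad (t,1)R^\circ=(1,t),\quad
R^\circ\binom11=\binom11,\quad R^\circ\binom{tu}{v}=\binom{u}{tv},
\]
and these follow at once from $v(1-\rho)=u(1-t\rho)$.

(b) If $\hat a=a$, then $\hat b=b$ and both sides equal $D_mR(b,a)$. Otherwise both
bits change. For $a=b$ both sides equal $t\rho u\gamma_m$ (if $a=0$) or
$t\rho v\gamma_m$ (if $a=1$). For $a\ne b$ the claim is a multiple of
$v(1-\rho)=u(1-t\rho)$.

(c) The right side of \eqref{eq:Q} is nonnegative and vanishes unless $\hat b$ has
the type of $\hat a$. By (a), its sum over $\hat b$ is $L(a,\hat a)$. So it
suffices to treat the case where $L(a,\hat a)>0$, $\hat a$ is a bit, and
$\hat b=1$.

If $a$ is a bit, then $X(a,1)=0$. The claim is then that
$P=\chi\,S(a,\hat a)/L(a,\hat a)$. This ratio is $D_m/A_m$ for
$(a,\hat a)=(0,0)$, it is $t\gamma_m/\gamma_{m+1}$ for $(a,\hat a)=(0,1)$, and it
is $1$ for $a=1$. These are the four middle rows of \eqref{eq:table}.

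If $a\in\{\ee,\ff\}$, the claim is that $P=R(1,\hat a)M(a,1)/L(a,\hat a)$. By
\eqref{eq:border},
\[
M(\ee,1)=(1-s^2t^m)\,u\,(1-svt^m),\qquad M(\ff,1)=(1-t^m)(u-st^{m-1}),
\]
which gives the first and last rows of \eqref{eq:table}.
\end{proof}

\begin{remark}
Part (c) says that all random choices can be made independently, given the input.
Declare column $r$ a \emph{link} with probability
$S(a_r,a_{r+1})/L(a_r,a_{r+1})$. At any other column, $b_{r+1}$ is drawn without
looking at $b_r$. Along a run of links the parity of $a_r+b_r$ is constant. So
on each run the output is either the reflection
$\nu'_r=\lambda'_r+\mu'_r-\kappa'_r$ or the shift $\nu'_r=\kappa'_r+1$.
\end{remark}

\subsection{Summation over columns}

\begin{proposition}\label{prop:corner}
Definition \ref{def:U} gives a probability distribution on outputs. For all
$\lambda\in\Sign_N$ and $\mu,\nu\in\Sign_{N+1}$,
\begin{equation}\label{eq:corner}
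\sum_\kappa G^c_{\lambda/\kappa}(v^{-1})F_{\mu/\kappa}(u)\,
\mathsf U_{v,u}(\kappa\to\nu\mid\lambda,\mu)
=\rho\,F_{\nu/\lambda}(u)\,G^c_{\nu/\mu}(v^{-1}).
\end{equation}
\end{proposition}

\begin{proof}
If $|\lambda'_r-\mu'_r|\ge2$ for some $r$, both sides vanish, so assume otherwise.
Take an input of positive weight. By \eqref{eq:Q}, the numbers $P$ used for it
are probabilities. Once $\lambda'_r=\mu'_r=0$, we have $m_r=0$ and
$a_r=a_{r+1}=0$. From then on the bit $b_r=0$ is absorbing, while $b_r=1$ survives
each step with probability $D_0/A_0$, which is less than $1$ by
\eqref{eq:scalar}. Thus the sampled word almost surely ends in zeros.

Let $Q_m(b,a;\hat b,\hat a)$ denote the right side of \eqref{eq:Q}. For bits
$b,\hat b,\hat a$, exactly one $a$ has $\chi=1$. Therefore (b) and (a) give
\begin{equation}\label{eq:local}
\sum_a R(b,a)\,Q_m(b,a;\hat b,\hat a)=(T+RX)(b,\hat b)\,R(\hat b,\hat a)
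=M_m(b,\hat b)\,R(\hat b,\hat a).
\end{equation}
This also holds when one of $b,\hat b,\hat a$ is not a bit, since the terms with
$S$ and $T$ then vanish.

Fix a word $(b_r)$ ending in zeros. Choose $K$ so that
$\lambda'_r=\mu'_r=b_r=0$ for $r\ge K$. Then $a_r=0$ for $r\ge K$, and the columns
$r\ge K$ contribute $1$ to \eqref{eq:products} and to the probability of $(b_r)$.
By \eqref{eq:products} and \eqref{eq:Q}, the sum over inputs of the weight times
the probability of $(b_r)$ equals
\[
A_0^{-K}\sum_{a_0,\dots,a_{K-1}}R(b_0,a_0)\prod_{r=0}^{K-1}
Q_{m_r}(b_r,a_r;b_{r+1},a_{r+1}).
\]
Here $a_r$ runs over letters of the prescribed type, and we have inserted
$R(b_0,a_0)=R(\ff,\ff)=1$. Words that encode no signature contribute zero.
Summing over $a_0,a_1,\dots,a_{K-1}$ in this order with \eqref{eq:local}, we get
\[
A_0^{-K}\prod_{r=0}^{K-1}M_{m_r}(b_r,b_{r+1})\cdot R(0,0),\qquad R(0,0)=\rho .
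\]
If $(b_r)$ encodes no signature, this is zero. All terms are nonnegative, so such
a word is never sampled from an input of positive weight. This proves the first
claim. If $(b_r)$ encodes $\nu$, we obtain the right side of \eqref{eq:corner}.
If $\nu$ is not an output, both sides of \eqref{eq:corner} vanish.
\end{proof}

Summing \eqref{eq:corner} over $\nu$ gives the skew Cauchy identity for these
parameters, but we will not need it. The next statement, due to Borodin
\cite{Bor17}, serves only to put the variables in the customary order.

\begin{corollary}\label{cor:sym}
The functions $F$ and $G^c$ are symmetric in their variables.
\end{corollary}

\begin{proof}
Part (b) gives $RS=TR$. Hence, by (a), $RL_m=TR+RXR=M_mR$. Consider two adjacent
rows with parameters $u<v$, and fix the signatures below and above them. This
fixes the total number of arrows at each position, that is, the type of each
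letter. Let $m_r$ be the multiplicities of the top signature, and let $K$ be
large. Up to a common factor, the sum over the middle signature is the sum over
words of $\prod_{r<K}L_{m_r}$ for one order of the rows, and of
$\prod_{r<K}M_{m_r}$ for the other. The words start with $\ff$ and end with $\ee$
(for $F$) or $\ff$ (for $G^c$). Since $R$ preserves types and equals $1$ on
$\ee$ and $\ff$, the relation $RL_m=M_mR$ turns one sum into the other.
\end{proof}

\section{Yang-Baxter field}
\label{sec:field}

We now state and prove the theorem. Fix parameters with $0\le u_y<v_x$ for all
$x,y\ge1$. The further condition $v_x<1$ of \cite{BP19} is not needed.

\subsection{Spin Hall-Littlewood processes}

Given integers $0=x_1\le\dots\le x_k$ and $y_1\ge\dots\ge y_k=0$, consider the
down-right path
\[
\mathcal P=\{(x_1,y_1),(x_2,y_1),(x_2,y_2),\dots,(x_k,y_{k-1}),(x_k,y_k)\}.
\]
The \emph{spin Hall-Littlewood process} assigns to signatures
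$\lambda^{(x,y)}\in\Sign_y$, $(x,y)\in\mathcal P$, with
$\lambda^{(0,y_1)}=(0^{y_1})$, the weight
\begin{equation}\label{eq:process}
\frac1{\Pi_{\mathcal P}}\prod_{i=1}^{k-1}
G^c_{\lambda^{(x_{i+1},y_i)}/\lambda^{(x_i,y_i)}}(v^{-1}_{x_i+1},\dots,v^{-1}_{x_{i+1}})\,
F_{\lambda^{(x_{i+1},y_i)}/\lambda^{(x_{i+1},y_{i+1})}}(u_{y_{i+1}+1},\dots,u_{y_i}).
\end{equation}
Here
\[
\Pi_{\mathcal P}=\prod_{y=1}^{y_1}\frac{1-t^y}{1-su_y}
\prod_{\text{boxes $(x,y)$ below }\mathcal P}\frac{v_x-tu_y}{v_x-u_y},
\]
and the box $(x,y)$, $x,y\ge1$, is the unit square with upper right corner
$(x,y)$. That these weights sum to one is part of the theorem.

\subsection{The field along a down-right path}

\begin{definition}[{\cite[Definition 6.1]{BP19}}]
The \emph{Yang-Baxter field} $\{\bl^{(x,y)}\}_{x,y\ge0}$ has boundary values
$\bl^{(x,0)}=\varnothing$ and $\bl^{(0,y)}=(0^y)$. For $x,y\ge1$, the signature
$\bl^{(x,y)}$ is sampled from
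\[
\mathsf U_{v_x,u_y}\bigl(\bl^{(x-1,y-1)}\to\,\cdot\mid\bl^{(x,y-1)},\bl^{(x-1,y)}\bigr),
\]
using independent randomness in each box.
\end{definition}

\begin{theorem}[{\cite[Theorem 6.3]{BP19}}]\label{thm:main}
For every down-right path $\mathcal P$, the joint law of
$\{\bl^p\colon p\in\mathcal P\}$ is the spin Hall-Littlewood process
\eqref{eq:process}.
\end{theorem}

\begin{proof}
By \eqref{eq:branch} and Corollary \ref{cor:sym}, we may assume that $\mathcal P$
lists every lattice point it passes through; the general case follows by summing
over the omitted signatures. Then \eqref{eq:process} has one single-variable
factor for each unit step. We use induction on the number of boxes below
$\mathcal P$.

If there are no boxes, the path follows the axes, and interlacing forces all
signatures to take their boundary values. Since
$F_{(0^y)/(0^{y-1})}(u_y)=(1-t^y)/(1-su_y)$ and
$G^c_{\varnothing/\varnothing}=1$, this configuration has weight $1$.

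Otherwise $\mathcal P$ contains a corner $(x-1,y),(x,y),(x,y-1)$. Let
$\mathcal P^-$ be the path that goes through $(x-1,y-1)$ instead of $(x,y)$. Write
$\kappa,\lambda,\mu,\nu$ for the signatures at $(x-1,y-1)$, $(x,y-1)$, $(x-1,y)$,
$(x,y)$. The signatures on $\mathcal P^-$ do not depend on the randomness in the
box $(x,y)$. So the law on $\mathcal P$ is obtained by multiplying the law on
$\mathcal P^-$ by $\mathsf U_{v_x,u_y}(\kappa\to\nu\mid\lambda,\mu)$ and summing
over $\kappa$. By the induction hypothesis, $\kappa$ enters the law on
$\mathcal P^-$ only through $G^c_{\lambda/\kappa}(v_x^{-1})F_{\mu/\kappa}(u_y)$.
By \eqref{eq:corner}, the summation replaces this factor by
\[
\frac{v_x-u_y}{v_x-tu_y}\,F_{\nu/\lambda}(u_y)\,G^c_{\nu/\mu}(v_x^{-1}).
\]
The prefactor equals $\Pi_{\mathcal P^-}/\Pi_{\mathcal P}$, so the result is
\eqref{eq:process} for $\mathcal P$.
\end{proof}

\section{The dynamic stochastic six vertex model}
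\label{sec:DS6V}

Finally, we recover the probabilistic application in \cite{BP19}. The letters
$b_0,\dots,b_h$ in Definition \ref{def:U} are sampled using only the
multiplicities of the parts $0,\dots,h-1$ in $\kappa,\lambda,\mu$, and they
determine the same multiplicities in $\nu$. Hence, for every $h\ge1$, the first
$h$ columns of the field evolve autonomously.

For $h=1$ only the last row of \eqref{eq:table} is used. Put $u=u_y$, $v=v_x$, and
list the numbers of zero parts of $\kappa,\lambda,\mu$ in this order.
\begin{itemize}
\item From $(\ell,\ell,\ell+1)$, the value $m_0(\nu)$ is $\ell$ with probability
$(1-t\rho)\frac{u-st^\ell}{v-st^\ell}$, and $\ell+1$ otherwise.
\item From $(\ell,\ell-1,\ell)$, it is $\ell-1$ with probability
$t\rho\,\frac{u-st^{\ell-1}}{u-st^\ell}$, and $\ell$ otherwise.
\item From $(\ell,\ell,\ell)$ or $(\ell,\ell-1,\ell+1)$, it is $\ell$.
\end{itemize}
With the boundary values $0$ at $(x,0)$ and $y$ at $(0,y)$, these rules define the
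height function of the dynamic stochastic six vertex model
\cite[Definition 7.1]{BP19}. Theorem \ref{thm:main} therefore gives the
following.

\begin{corollary}[{\cite[Corollary 7.4]{BP19}}]\label{cor:DS6V}
Along any down-right path $\mathcal P$, the height function of the dynamic
stochastic six vertex model has the same joint law as
$\{m_0(\lambda^p)\colon p\in\mathcal P\}$ under the process \eqref{eq:process}.
\end{corollary}

\end{document}
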